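\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bord}{\operatorname{Bord}}
\newcommand{\Bordd}{\operatorname{Bord}^{\mathrm{def}}_n(\mathbb{D})}
\newcommand{\Vectk}{\operatorname{Vect}_\Bbbk}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Generalised orbifolds from\\ linearly many Pachner moves}
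\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carqueville, Runkel and Schaumann construct a closed TQFT from an $n$-dimensional defect TQFT and a collection of defect labels which is invariant under all $2^{n+2}-2$ oriented Pachner moves.
We show that it is enough to assume invariance under $n+2$ explicit moves, and under $n+1$ if $n\geq 3$ is odd.
In three dimensions this leaves four of the 30 conditions, and the pentagon identity is not among them.

The reason is combinatorial: these moves generate all Pachner moves between totally ordered triangulations.
We prove that every generating set has at least $n+1$ elements, so our sets have the least possible size in odd dimensions $n\geq 3$, and exceed it by at most one in general.
We also classify the generating sets which are closed under orientation reversal.
\end{abstract}

\tableofcontents

\section{Introduction}

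Many topological quantum field theories (TQFTs) are built by triangulating a manifold and contracting algebraic data placed on the simplices.
Such data are rarely symmetric under permutations of the vertices, so the vertices have to be ordered.
Pachner's theorem \cite{Pa} reduces independence of the triangulation to finitely many local identities, but each of them must then be imposed for every vertex order and both orientations.
In dimension~$n$ this amounts to $2^{n+2}-2$ conditions.

Generalised orbifolds provide a common framework for these state sums and for the gauging of finite symmetries.
They originate in two dimensions \cite{FFRS,CR}, and were defined for all~$n$ by Carqueville, Runkel and Schaumann \cite{CRS}.
The input is a defect TQFT $\zz\colon\Bordd\to\Vectk$ and a collection~$\A$ of labels which can decorate the Poincar\'e dual of any ordered triangulation.
Let us call such a collection a ``pre-orbifold datum''.
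It is an ``orbifold datum'' if $\zz$ is invariant under all $\A$-decorated oriented Pachner moves.
The main theorem of \cite{CRS} associates a closed TQFT~$\zz_\A$ to every orbifold datum.

\medskip

Shorter lists of conditions are known in low dimensions.
For $n=3$, ten conditions on ``special'' orbifold data are shown in \cite[Prop.\,3.18]{CRS} to imply the 30 Pachner conditions, and the subsequent theory \cite{CMRSS,CM} is based on these.
For branched spines of 3-manifolds \cite{BP,Co}, Muramatsu, Suzuki and Taguchi \cite{MST} derive 16 branched 2-3 moves from one of them and the pure sliding moves; see also \cite{GKS} for ordered ideal triangulations.
Four-dimensional Pachner moves are decomposed with the help of singular moves in \cite{CKS,Ko}, and Bauer, Eisert and Wille \cite{BEW} handle changes of the order in dimensions up to four by introducing non-simplicial cells.
All of these reductions use auxiliary moves which are not Pachner moves.
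We are not aware of an earlier reduction to linearly many conditions in arbitrary dimension.

\medskip

In this paper we ask which of the Pachner conditions themselves can be omitted, in the spirit of Polyak's work on Reidemeister moves \cite{Po}.
A Pachner move destroys one face and creates another.
We call it ``separated'' if all vertices of one of these faces lie below all vertices of the other.
There are $2n+2$ separated moves $U_k^\pm$, where $k\in\{1,\dots,n+1\}$ is the number of vertices of the upper face, and the sign distinguishes mirror images (Definition~\ref{def:separated}).
With $t=\lfloor n/2\rfloor+1$ we set
\begin{equation}
\label{eq:Sn}
\Ss_n=
\begin{cases}
\{U_1^+,\dots,U_n^+,\;U_{n+1}^-\} & \text{if $n\geq 3$ is odd,}\\[2pt]
\{U_1^+,\dots,U_t^+,\;U_t^-,\dots,U_{n+1}^-\} & \text{otherwise.}
\end{cases}
\end{equation}
These sets have $n+1$ and $n+2$ elements, respectively.
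Our main result (Theorems~\ref{thm:moves} and~\ref{thm:orbifold}) is as follows.

\medskip

\noindent
\textbf{Theorem. }
Let $n\geq 1$.
\begin{enumerate}
\item
Let $\A$ be a pre-orbifold datum for an $n$-dimensional defect TQFT~$\zz$.
If $\A$ satisfies the invariance conditions for the moves in~$\Ss_n$, then it satisfies all of them, and hence gives rise to a closed TQFT $\zz_\A\colon\Bord_n\to\Vectk$.
\item
Every oriented Pachner move is a composite of moves in~$\Ss_n$ between totally ordered triangulations.
No set of fewer than $n+1$ oriented Pachner moves has this property.
\end{enumerate}

\medskip

For $n=3,4,5$ the number of conditions thus drops from $30,62,126$ to $4,6,6$.
The remaining conditions are necessary as well as sufficient, since they are part of the original definition.

Two questions about optimality remain.
For even~$n$ we do not determine whether the least size of a generating set is $n+1$ or $n+2$.
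Moreover, the lower bound in~(ii) concerns composites of moves, and a TQFT might satisfy an identity for other reasons.
For implications between identities in TQFTs we prove the weaker lower bounds $n/2$ for even~$n$ and $(n+3)/2$ for odd~$n$ (Proposition~\ref{prop:euler}).
So the linear growth in~(i) cannot be improved, although the constant possibly can.

\medskip

In Section~\ref{sec:moves} we show that the separated moves generate all others, and that up to mirror images none of them can be left out.
In Section~\ref{sec:signs} we remove the redundant mirror images.
These two sections are purely combinatorial.
The application to defect TQFTs, including the explicit conditions for $n=3$, is in Section~\ref{sec:orbifolds}.

\section{Oriented Pachner moves}
\label{sec:moves}

We fix conventions in Section~\ref{subsec:conventions} and describe two ways of composing Pachner moves in Section~\ref{subsec:composite}.
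With these we prove in Section~\ref{subsec:separated} that separated moves are sufficient, and then that they are necessary.
Throughout, $n\geq 1$ is fixed.

\subsection{Ordered triangulations}
\label{subsec:conventions}

As in \cite[Sect.\,3.1]{CRS}, total orders are given by real heights, and we identify each vertex with its height.
Thus a \textsl{complex} is a finite collection of finite subsets of~$\R$ which is closed under taking subsets.
A finite set~$A$ also denotes the complex of all its subsets, and $\partial A$ is the complex of its proper subsets; in particular $\partial\{a\}=\{\emptyset\}$.
We write $*$ for the join, $+$ for disjoint union and $-$ for set difference, and we drop the braces around singletons.
By $A<B$ we mean that $a<b$ for all $a\in A$ and $b\in B$.

A \textsl{triangulation} is a complex which is an oriented PL manifold, possibly with boundary.
Its dimension is~$n$ unless stated otherwise.
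An $n$-simplex~$P$ in it has \textsl{sign} $\sgn P=+$ if the increasing order of its vertices induces the given orientation, and $\sgn P=-$ otherwise.

Let $D,C\subset\R$ be disjoint non-empty sets with $|D|+|C|=n+2$.
The \textsl{move} $(D\mid C)$ applies to a triangulation if $D$ is a face with link~$\partial C$ and $C$ is not a face.
It replaces the ball $D*\partial C$ by the ball $\partial D*C$, which has the same oriented boundary $\partial D*\partial C$.
All surviving vertices keep their heights.
We use the same notation in other dimensions.

An \textsl{oriented Pachner move} is a move together with an orientation of $D*\partial C$, considered up to increasing bijections of~$\R$ and identified with its inverse $(C\mid D)$.
Reversing the orientation gives its \textsl{mirror image}.
Since an $(n+2)$-element set has $2^{n+1}-1$ partitions into two parts, there are $2^{n+2}-2$ oriented Pachner moves.

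\begin{definition}
\label{def:separated}
A move $(D\mid C)$ with $D<C$ is called \textsl{separated}.
Its \textsl{index} is $k=|C|$, and its \textsl{sign}~$\chi$ is the sign of the simplex $D+C-\min C$ of $D*\partial C$.
The corresponding oriented Pachner move is denoted $U_k^\chi$.
\end{definition}

For $n=3$ the separated 2-3 moves are known as bumping moves \cite{Co,Be}.

All our sign computations rest on one rule.
Let $R$ be an $(n-1)$-simplex, and let $b$ be the number of its vertices between two further vertices $x$ and~$y$.
Then the signs of $R+x$ and $R+y$ differ by the factor $(-1)^b$ if the two simplices lie on the same side of~$R$, and by $-(-1)^b$ if they lie on opposite sides.
Hence, if an $n$-simplex~$P$ is replaced by the cone $w*\partial P$, then
\begin{equation}
\label{eq:conesign}
\sgn(P-x+w)=(-1)^{b}\sgn P\,,\qquad b=\#\{z\in P \text{ strictly between $x$ and $w$}\}\,.
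\end{equation}
Similarly, the sign of a separated move can be read off from any $c\in C$ as
\begin{equation}
\label{eq:movesign}
\chi=(-1)^{\#\{c'\in C\,:\,c'<c\}}\,\sgn(D+C-c)\,.
\end{equation}
The move $U_1^\chi$ inserts a new highest vertex into a simplex of sign~$\chi$.
By~\eqref{eq:conesign}, the inverse of $U_{n+1}^\chi$ inserts a new lowest vertex into a simplex of sign~$\chi$.

\begin{definition}
Let $\Ss$ be a set of oriented Pachner moves.
We write $K\sim K'$ if the triangulations $K,K'$ are related by a finite sequence of moves in~$\Ss$.
An oriented Pachner move $(D\mid C)$ is \textsl{derivable} from~$\Ss$ if $D*\partial C\sim\partial D*C$.
The set $\Ss$ is \textsl{generating} if all oriented Pachner moves are derivable from it.
\end{definition}

The next lemma lets us use derivable moves in further derivations, which we will do without comment.

\begin{lemma}
If $K'$ is obtained from~$K$ by a derivable move, then $K\sim K'$.
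\end{lemma}

\begin{proof}
Choose a derivation of the move $(D\mid C)$ in question.
After a small perturbation, those of its vertices which are not in $D+C$ are not vertices of~$K$.
Let $L\subset K$ consist of the faces not containing~$D$.
A face of~$L$ all of whose vertices occur in the derivation is a subset of $D+C$ containing neither $D$ nor~$C$, so it lies in the boundary $\partial D*\partial C$.
No step of the derivation creates or destroys a boundary face.
Hence each step still applies after taking the union with~$L$.
\end{proof}

\subsection{Two composite moves}
\label{subsec:composite}

The first composite is the join of a lower-dimensional move with the boundary of a simplex.
It is an instance of the standard way of producing Pachner moves from a shelling, cf.~\cite{Pa,Li}.

\begin{lemma}
\label{lem:join}
Let $X,Y,F$ be disjoint non-empty sets with $|X|+|Y|+|F|=n+3$, and let $g_1,\dots,g_k$ be any enumeration of~$F$.
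Then the moves
\begin{equation}
\label{eq:Mm}
M_m=\big(X+\{g_{m+1},\dots,g_k\}\;\big|\;Y+\{g_1,\dots,g_{m-1}\}\big)\,,\qquad m=1,\dots,k\,,
\end{equation}
apply in this order and transform $\partial F*X*\partial Y$ into $\partial F*\partial X*Y$.
More generally, if $(X\mid Y)$ transforms a triangulation~$K$ disjoint from~$F$ into~$K'$, then they transform $\partial F*K$ into $\partial F*K'$.
\end{lemma}

We say that $M_m$ \textsl{omits}~$g_m$.

\begin{proof}
For $0\leq m\leq k$ let $K_m$ be the complex with maximal faces
\begin{align*}
&(F-g_i)+(X-x)+Y && (i\leq m,\ x\in X)\,,\\
&(F-g_j)+X+(Y-y) && (j>m,\ y\in Y)\,,\\
&(F-g_i-g_j)+X+Y && (i\leq m<j)\,.
\end{align*}
Then $K_0=\partial F*X*\partial Y$ and $K_k=\partial F*\partial X*Y$.
Write $M_m=(D\mid C)$.
The maximal faces of $K_{m-1}$ containing~$D$ are those in the last two lines with $j=m$, and these are the sets $D+C-c$ with $c\in C$.
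No maximal face of $K_{m-1}$ contains~$C$.
So $M_m$ applies, and replacing these faces by the sets $D+C-d$ with $d\in D$ gives~$K_m$.
In the general case the additional maximal faces of $\partial F*K$ contain neither $X$ nor~$Y$, so they do not interfere.
\end{proof}

The second composite destroys a face by moves $(D\mid C)$ in which $C$ consists of new vertices only.
Let $J$ and $J'$ be disjoint non-empty sets with a bijection $j\mapsto j'$.
For $S\subset J$ let $S'\subset J'$ be its image, and put $\Delta_S=S'+(J-S)$.
We denote by $\Omega(J,J')$ the complex with maximal faces $\Delta_S$ for $S\neq\emptyset$.
It is the boundary of a cross-polytope with the facet~$J$ removed, a ball which also features in the cross-flips of \cite{IKN}.

\begin{lemma}
\label{lem:cross}
Let $G$ be non-empty and disjoint from $J+J'$.
Then the moves
\begin{equation}
\label{eq:cross}
\big(G+(J-S)\;\big|\;S'\big)\,,\qquad\emptyset\neq S\subset J\,,
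\end{equation}
performed in order of increasing $|S|$, transform $G*\partial J$ into $\partial G*\Omega(J,J')$.
\end{lemma}

\begin{proof}
For a non-empty family~$\mathcal F$ of subsets of~$J$ which is closed under taking subsets, let $K_{\mathcal F}$ have maximal faces
\begin{align*}
&(G-g)+\Delta_S && (\emptyset\neq S\in\mathcal F,\ g\in G)\,,\\
&G+\Delta_S-j && (S\in\mathcal F,\ j\in J-S,\ S+j\notin\mathcal F)\,.
\end{align*}
This is $G*\partial J$ for $\mathcal F=\{\emptyset\}$, and it is $\partial G*\Omega(J,J')$ if $\mathcal F$ contains all subsets.
Let $S$ be a minimal subset not in~$\mathcal F$.
A maximal face containing $G+(J-S)$ has the form $G+\Delta_{S_0}-j$ with $S_0+j\subset S$, and minimality forces $S_0+j=S$.
So the link of $G+(J-S)$ is $\partial S'$.
Moreover $S'$ is not a face, because no member of~$\mathcal F$ contains~$S$.
Hence the move~\eqref{eq:cross} applies, and its result is $K_{\mathcal F\cup\{S\}}$.
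\end{proof}

\subsection{Separated moves}
\label{subsec:separated}

\begin{proposition}
\label{prop:sufficient}
The $2n+2$ separated moves form a generating set.
\end{proposition}

\begin{proof}
Define the \textsl{depth} of $(D\mid C)$ to be the number of elements of~$C$ below $\max D$.
We show by lexicographic induction on the pair $(\text{depth},|C|)$ that every move is derivable, for both orientations.
Moves of depth zero are separated.

Let $(J\mid F)$ have depth $\mu\geq 1$.
Write $F=\{f_1>\dots>f_k\}$ and $c=k-\mu$, so that $f_1,\dots,f_c$ are the elements of~$F$ above~$J$.
Choose a new vertex~$v$ above~$J$ and below $f_1,\dots,f_c$, and choose $J'$ above $J+F+v$.
We claim that
\begin{equation}
J*\partial F\;\sim\;\partial F*v*\partial J\;\sim\;\partial F*\Omega(J,J')\;\sim\;F*\partial J\,.
\end{equation}

For the first step we apply Lemma~\ref{lem:join} with $X=J$, $Y=\{v\}$ and $g_i=f_i$.
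The moves are
\[
\big(J+\{f_{m+1},\dots,f_k\}\;\big|\;v+\{f_1,\dots,f_{m-1}\}\big)\,.
\]
For $m<c$ the depth is~$1$ and the right-hand set has $m<k$ elements.
For $m\geq c$ the maximum on the left is $\max J$, so only $f_{c+1},\dots,f_{m-1}$ contribute to the depth, which is therefore at most $\mu-1$.
In both cases the induction hypothesis applies.

For the second step, Lemma~\ref{lem:cross} with $G=\{v\}$ transforms $v*\partial J$ into $\Omega(J,J')$.
Joining each of its moves with~$\partial F$ by Lemma~\ref{lem:join} produces the moves
\[
\big(v+(J-S)+\{f_{m+1},\dots,f_k\}\;\big|\;S'+\{f_1,\dots,f_{m-1}\}\big)\,.
\]
For $m<c$ they are separated.
For $m\geq c$ the maximum on the left is~$v$, and the depth is again at most $\mu-1$.

The third step is Lemma~\ref{lem:cross} with $G=F$, read backwards.
All of its moves are separated, since $J'$ lies above $J+F$.
\end{proof}

\begin{proposition}
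\label{prop:necessary}
For each $k\in\{1,\dots,n+1\}$, every generating set contains $U_k^+$ or~$U_k^-$.
\end{proposition}

\begin{proof}
Let $J<F$ with $|F|=k$ and $|J|=l=n+2-k$.
Suppose that $J*\partial F$ can be transformed into $\partial J*F$ without using $U_k^\pm$.
Choose $r\in\R$ with $J<r<F$ which does not occur as a vertex in this derivation.
For a triangulation~$K$ in the derivation, let $K_{<r}$ be the subcomplex of faces lying entirely below~$r$.
It contains the sphere~$\partial J$, which is part of the fixed boundary.
Consider the class
\begin{equation}
\label{eq:class}
[\partial J]\in\widetilde H_{l-2}(K_{<r};\Z)\,,
\end{equation}
with the usual convention $\widetilde H_{-1}(\{\emptyset\};\Z)=\Z$.
At the start $K_{<r}=J$ and the class vanishes.
At the end $K_{<r}=\partial J$ and it does not.

To obtain a contradiction, we check that vanishing of~\eqref{eq:class} is unaffected by each step $(D\mid C)$, say from $K$ to~$K'$.
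Up to inverting the step, there are three cases.
\begin{itemize}
\item
Both $D$ and $C$ have a vertex above~$r$.
Then $K_{<r}=K'_{<r}$.
\item
Both $D$ and $C$ lie below~$r$.
Then $K_{<r}$ and $K'_{<r}$ are both deformation retracts of the complex obtained by adding the full simplex $D+C$ to either of them.
\item
$D$ lies below~$r$ and $C$ does not.
Let $C_0$ be the part of~$C$ below~$r$.
Then $K_{<r}$ is obtained from $K'_{<r}$ by attaching $D*C_0$ along $\partial D*C_0$.
If $C_0\neq\emptyset$, the inclusion $K'_{<r}\subset K_{<r}$ is a homotopy equivalence.
If $C_0=\emptyset$, the move is separated, so $|D|\neq l$ by assumption.
The inclusion then attaches a single cell of dimension $|D|-1\neq l-1$, and hence it is injective on $\widetilde H_{l-2}$.
\qedhere
\end{itemize}
\end{proof}

\section{Removing mirror images}
\label{sec:signs}

We now reduce the $2n+2$ separated moves to the set~$\Ss_n$.
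Given a set~$\Ss$, we call an index~$k$ \textsl{free} if both $U_k^+$ and $U_k^-$ are derivable.
By Proposition~\ref{prop:sufficient}, $\Ss$ is generating as soon as all indices are free.
Section~\ref{subsec:rows} gives a criterion for freeness.
We apply it in arbitrary dimension in Section~\ref{subsec:alln}, and save one more move for odd~$n$ in Section~\ref{subsec:odd}.

\subsection{Rows}
\label{subsec:rows}

By a \textsl{row} we mean the transformation of Lemma~\ref{lem:join} in the case $X<F<Y$.
Its \textsl{length} is $k=|F|$.
Write $F=\{f_1>\dots>f_k\}$, and let $g_1,\dots,g_k$ be obtained from $f_1,\dots,f_k$ by swapping some disjoint pairs of neighbours.
Then $g_i>g_j$ whenever $j\geq i+2$.
So all the moves~\eqref{eq:Mm} are separated, and their indices run through the interval $[\,|Y|,\,|Y|+k-1\,]$.

If $M_m$ omits~$f_i$, then by~\eqref{eq:movesign} with $c=\min Y$ its sign is
\[
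(-1)^{m-1}\sgn\big(X+(F-f_i)+(Y-\min Y)\big)\,.
\]
The last factor alternates with~$i$, because the simplices for $i$ and $i+1$ lie on opposite sides of a common face which has no vertex between $f_i$ and~$f_{i+1}$.
Thus the sign of~$M_m$ is $\chi\,(-1)^{i-m}$, where $\chi$ depends only on the oriented row.
In other words, without swaps all moves in a row have the same sign.
Each swap negates the signs of two consecutive moves, and it does not change the outcome of the row.

\begin{definition}
An interval of integers $[a,b]\subset[1,n+1]$ is \textsl{passable} if each of the two constant sign sequences on $[a,b]$ can be turned, by negating disjoint pairs of neighbours, into a sequence $(\chi_j)$ for which all $U_j^{\chi_j}$ are derivable.
\end{definition}

So a row whose interval of indices is passable can be carried out by derivable moves, whatever its orientation.

\begin{lemma}
\label{lem:passable}
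The interval $[a,b]$ is passable in each of the following cases.
\begin{enumerate}
\item
There is a sign~$\eta$ such that $U_j^\eta$ is derivable for all $j\in[a,b]$, and either the length $b-a+1$ is even or one of $a,b$ is free.
\item
There is $t\in[a,b]$ such that $U_j^+$ is derivable for $a\leq j\leq t$, and $U_j^-$ is derivable for $t\leq j\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the constant sequence $-\eta$ has to be changed.
Negate all entries if the length is even, and all except a free endpoint otherwise.

(ii) Note that $t$ is free.
For the sequence~$+$, negate the entries above~$t$, together with~$t$ if their number is odd.
For the sequence~$-$, do the same with the entries below~$t$.
\end{proof}

\begin{lemma}
\label{lem:free}
Let $k,l\geq 1$ with $k+l=n+2$.
If all intervals of lengths $k$ and~$l$ are passable, then $k$ and $l$ are free.
\end{lemma}

\begin{proof}
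The hypothesis is symmetric, so it suffices to treat~$k$.
Let $J<F$ with $|J|=l$ and $|F|=k$, and give $J*\partial F$ either orientation.
Put $\Lambda=\partial J*\partial F$, and choose new vertices with $F'<v_0<J<v_1<F<v_2<J'$.
The rows with ordered triples $J<F<\{v_2\}$ and $\{v_0\}<J<F$ have lengths $k$ and~$l$, and they give
\[
J*\partial F\sim v_2*\Lambda\,,\qquad v_0*\Lambda\sim\partial J*F\,.
\]

For $v\in\{v_0,v_1\}$, Lemma~\ref{lem:cross} transforms $v*\partial J$ into $\Omega(J,J')$ by moves $(X\mid Y)$ with $X<F<Y$.
Their joins with~$\partial F$ are rows of length~$k$, so
\[
v_0*\Lambda\sim\partial F*\Omega(J,J')\sim v_1*\Lambda\,.
\]
For $v\in\{v_1,v_2\}$, the same lemma transforms $v*\partial F$ into $\Omega(F,F')$ by moves $(X\mid Y)$ with $Y<J<X$.
The joins of their inverses with~$\partial J$ are rows of length~$l$, so
\[
v_1*\Lambda\sim\partial J*\Omega(F,F')\sim v_2*\Lambda\,.
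\]
Together these relations give $J*\partial F\sim\partial J*F$.
\end{proof}

\subsection{Arbitrary dimension}
\label{subsec:alln}

\begin{proposition}
\label{prop:alln}
For all $n\geq 1$ and $t=\lfloor n/2\rfloor+1$, the set $\{U_1^+,\dots,U_t^+,U_t^-,\dots,U_{n+1}^-\}$ is generating.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:passable}(ii), every interval containing~$t$ is passable.
For $[1,n+1]$ this implies $w*\partial P\sim v*\partial P$ for every $n$-simplex~$P$ and all $w<P<v$.
If $\sgn P=+$ then $P\sim v*\partial P$ by~$U_1^+$, and if $\sgn P=-$ then $P\sim w*\partial P$ by~$U_{n+1}^-$.
In either case $P$ is related to both cones, so $1$ and $n+1$ are free.

Next we show by descending induction on $k=t,t-1,\dots,2$ that $k$ and $l=n+2-k$ are free.
We may assume that all indices strictly between $k$ and~$l$ are free; for $k=t$ there are none.
Every interval of length~$l$ contains $[k,l]$ and hence~$t$, so it is passable.
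Let $[a,b]$ be an interval of length~$k$ not containing~$t$.
If $b<t$, then $a=1$ or $k<b<l$.
If $a>t$, then $b=n+1$ or $k<a<l$.
In all cases one endpoint is free, so Lemma~\ref{lem:passable}(i) applies.
Lemma~\ref{lem:free} completes the induction step.
\end{proof}

\subsection{Odd dimensions}
\label{subsec:odd}

In this section $n\geq 3$ is odd, $h=n+1$, and derivability refers to the set $\{U_1^+,\dots,U_n^+,U_h^-\}$.
Most of the work is to derive~$U_1^-$.
For $0\leq p\leq h$, let $T_p^\sigma$ be the move which inserts into an $n$-simplex of sign~$\sigma$ a vertex lying above exactly $p$ of its $h$ vertices.
Thus $T_h^\sigma=U_1^\sigma$ and $T_0^\sigma=U_h^\sigma$.

Let $P=\{x_1>\dots>x_h\}$ have sign~$\sigma$, and let $w<v$ be two further vertices.
Lemma~\ref{lem:join} with $X=\{w\}$, $Y=\{v\}$ and $F=P$ transforms $w*\partial P$ into $v*\partial P$.
We call this an \textsl{apex change}, and we specify its enumeration by listing the subscripts of the~$x_i$.
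Suppose that $\alpha$ vertices of~$P$ lie above~$v$ and $\beta$ lie below~$w$, and put $\theta=-\sigma\,(-1)^{\alpha+\beta}$.
If the $m$-th move omits~$x_i$ and is separated, then its sign is
\begin{equation}
\label{eq:apexsign}
\theta\,(-1)^{i-m}\quad\text{if } w<x_i<v\,,\qquad\quad -\theta\,(-1)^{i-m}\quad\text{otherwise.}
\end{equation}
Indeed, for $w<x_i<v$ we have $\sgn(P-x_i+w)=\sigma(-1)^{h-\beta-i}$ by~\eqref{eq:conesign}, and $m-1-\alpha$ vertices of the created face lie below~$v$.
As $h$ is even, \eqref{eq:movesign} with $c=v$ gives the first formula.
If $x_i<w$ or $x_i>v$, then exactly one of these two counts changes parity.

\begin{lemma}
\label{lem:height}
Let $w$ be a vertex of a triangulation~$K$ with star $w*\partial P$, where $w<P$, and suppose that this star is oriented as the subdivision of a simplex~$P$ of sign~$+$.
Let $K'$ be obtained by replacing~$w$ with a new vertex $w'<P$.
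Then $K\sim K'$.
\end{lemma}

\begin{proof}
Choose new vertices $u<\{w,w'\}$ and $v>P$.
By~\eqref{eq:apexsign}, the apex change from $w$ to~$v$ with enumeration
\begin{equation}
\label{eq:enum}
1,\;\;3,2,\;\;5,4,\;\;\dots,\;\;h-1,h-2,\;\;h
\end{equation}
consists of the moves
\begin{equation}
\label{eq:chain}
U_1^-,\;U_2^+,\;\dots,\;U_n^+,\;U_h^-\,.
\end{equation}
Only the first of these is not available.
It would replace the simplex $Q=P-x_1+w$, which has sign~$-$, by $v*\partial Q$.

Instead we replace $Q$ by $u*\partial Q$ using~$U_h^-$, and begin the apex change in~$Q$ from $u$ to~$v$ with enumeration $1,\dots,h$.
By~\eqref{eq:apexsign} its first $n$ moves are $U_1^+,\dots,U_n^+$.
We perform only these.
The last move would omit~$w$ and remove~$u$.
So we have reached $v*\partial Q$, except that its simplex $R=P-x_1+v$ is replaced by $u*\partial R$.

The remaining moves in~\eqref{eq:chain} only remove simplices containing~$w$, so they can still be performed.
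The result is $v*\partial P$ with $R$ replaced by $u*\partial R$.
All faces destroyed or created along the way contain one of $u,v,w$, so the rest of~$K$ does not interfere.
The result does not depend on~$w$, and hence we also reach it from~$K'$.
\end{proof}

\begin{lemma}
\label{lem:shift}
Let $0\leq p,q\leq h-1$ and $\sigma=(-1)^{p+1}=(-1)^{q+1}$.
Then $T_p^\sigma$ is derivable if and only if $T_q^\sigma$ is.
\end{lemma}

\begin{proof}
We may assume $p\neq q$.
Let $P$ have sign~$\sigma$, and let $w,w'$ lie above exactly $p$ and $q$ of its vertices, respectively.
We show that $w*\partial P\sim w'*\partial P$.
Put $J=P-x_1$, and choose new vertices with $P<y<J'$.

By~\eqref{eq:conesign} the simplex $J+w$ of $w*\partial P$ has sign $\sigma(-1)^{h-1-p}=+$.
So we can insert~$y$ into it by~$U_1^+$.
The result is the union of the simplex $J+y$ with $\partial F*w*\partial J$, where $F=\{x_1,y\}$.
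Now apply Lemma~\ref{lem:cross} to $w*\partial J$ and join its moves with~$\partial F$.
This gives one row of length two for each non-empty $S\subset J$, with indices $|S|$ and $|S|+1$.
In each row choose the enumeration for which both signs are~$+$.
Then all moves are available except the very last one, which is~$U_h^+$.
We stop just before it.

Do the same for~$w'$.
The outcome of a complete row does not depend on its enumeration.
In the last row, where $S=J$, the same enumeration is chosen for $w$ and~$w'$, because no vertex of~$J$ takes part and both $w$ and $w'$ lie below $F+J'$.
So the two triangulations we have reached differ only by the replacement of $w$ with~$w'$.
Since the outstanding move is~$U_h^+$, Lemma~\ref{lem:height} applies.
\end{proof}

\begin{lemma}
\label{lem:ends}
The indices $1$ and $h$ are free.
\end{lemma}

\begin{proof}
Consider the following four apex changes.
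\[
\begin{array}{c|c|c|l|l}
 & \sigma & (\alpha,\beta) & \text{enumeration} & \text{moves}\\ \hline
\text{(a)} & + & (0,1) & 1,2,\dots,h & U_1^+,\dots,U_n^+,\,U_h^-\\
\text{(b)} & - & (1,0) & \text{as in \eqref{eq:enum}} & U_1^+,\dots,U_n^+,\,U_h^-\\
\text{(c)} & - & (1,1) & 2,1,3,4,\dots,h & T_{h-1}^+,\,U_2^+,\dots,U_n^+,\,U_h^-\\
\text{(d)} & - & (0,2) & 1,\dots,h-2,h,h-1 & U_1^+,\dots,U_n^+,\,T_1^-
\end{array}
\]
Inspection of~\eqref{eq:Mm} shows that all moves are separated, apart from the first in~(c) and the last in~(d).
The signs of the separated moves follow from~\eqref{eq:apexsign}, where $\theta=-$ in~(b) and $\theta=+$ in the other cases.
The first move in~(c) inserts~$v$ into $P-x_2+w$, just below its highest vertex.
By~\eqref{eq:conesign} this simplex has sign $\sigma(-1)^{h-3}=+$.
The last move in~(d) removes~$w$ from the cone over the boundary of $P-x_{h-1}+v$.
This simplex has sign $\sigma(-1)^{h-2}=-$, and exactly one of its vertices lies below~$w$.
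This verifies the table.

Once the moves of an apex change are derivable, $T_\beta^\sigma$ is derivable if and only if $T_{h-\alpha}^\sigma$ is.
We are given $T_h^+$ and~$T_0^-$.
Hence (a) yields $T_1^+$ and (b) yields~$T_{h-1}^-$.
Lemma~\ref{lem:shift} then yields $T_{h-1}^+$ from~$T_1^+$, and, as $h\geq 4$, it yields $T_2^-$ from~$T_0^-$.
Now the moves in~(c) are derivable, and we obtain $T_1^-$ from~$T_{h-1}^-$.
Finally the moves in~(d) are derivable, and we obtain $T_h^-=U_1^-$ from~$T_2^-$.

With $U_1^-$ at hand, all moves in~\eqref{eq:chain} are derivable.
This apex change yields $T_0^+=U_h^+$ from~$T_h^+$.
\end{proof}

\begin{proposition}
\label{prop:odd}
For odd $n\geq 3$, the set $\{U_1^+,\dots,U_n^+,U_{n+1}^-\}$ is generating.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ends}, all $U_j^+$ are derivable.
So by Lemma~\ref{lem:passable}(i), an interval is passable if it has even length or a free endpoint.
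We show by induction on the even numbers $k=2,4,\dots,n-1$ that $k$ and $l=n+2-k$ are free.
This covers all indices from $2$ to~$n$.

Intervals of length~$k$ are passable.
An interval of length~$l$ has the form $[a,\,n+2-a']$ with $a,a'\geq 1$ and $a+a'=k+1$.
If $a=1$ or $a'=1$, then one endpoint is free by Lemma~\ref{lem:ends}.
Otherwise $a,a'<k$.
One of them is even, since their sum is odd, and the corresponding endpoint is free by induction.
Now apply Lemma~\ref{lem:free}.
\end{proof}

Propositions~\ref{prop:sufficient}, \ref{prop:necessary}, \ref{prop:alln} and~\ref{prop:odd} combine to give:

\begin{theorem}
\label{thm:moves}
Let $n\geq 1$.
\begin{enumerate}
\item
The set $\Ss_n$ in~\eqref{eq:Sn} is generating.
\item
The least size of a generating set is $n+1$ or $n+2$.
For odd $n\geq 3$ it is $n+1$.
\item
A set of oriented Pachner moves which is closed under mirror images is generating if and only if it contains all separated moves.
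\end{enumerate}
\end{theorem}

\section{Orbifolds}
\label{sec:orbifolds}

In Section~\ref{subsec:orbifolds} we translate Theorem~\ref{thm:moves} into a statement about defect TQFTs, for which we use the definitions of \cite[Sect.\,2\,\&\,3.2]{CRS}.
In Section~\ref{subsec:euler} we bound the number of conditions from below.

\subsection{Orbifold data}
\label{subsec:orbifolds}

Let $\zz\colon\Bordd\to\Vectk$ be a defect TQFT, and let $D_j$ be its set of labels for $j$-strata.

\begin{definition}
A \textsl{pre-orbifold datum}~$\A$ for~$\zz$ consists of labels $\A_j\in D_j$ for $1\leq j\leq n$ and $\A_0^+,\A_0^-\in D_0$ which satisfy the compatibility condition of \cite[Def.\,3.5(i)]{CRS}.
\end{definition}

Compatibility says that these labels can decorate the Poincar\'e dual of any triangulation, with $\A_j$ on the $j$-strata and $\A_0^\pm$ on the points dual to $n$-simplices of sign~$\pm$.
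In particular a triangulated $n$-ball~$K$ gives a defect bordism $K^\A\colon\emptyset\to(\partial K)^\A$, and hence a vector $\zz(K^\A)$.
The \textsl{invariance condition} for an oriented Pachner move $(D\mid C)$ is
\begin{equation}
\label{eq:invariance}
\zz\big((D*\partial C)^\A\big)=\zz\big((\partial D*C)^\A\big)\,.
\end{equation}
By \cite[Def.\,3.5]{CRS}, $\A$ is an \textsl{orbifold datum} if \eqref{eq:invariance} holds for all oriented Pachner moves.
In this case \cite[Thm.\,\&\,Def.\,3.10]{CRS} provides a closed TQFT $\zz_\A\colon\Bord_n\to\Vectk$.
Its value on a closed $n$-manifold is the value of~$\zz$ on the $\A$-decorated dual of any ordered triangulation.

\begin{theorem}
\label{thm:orbifold}
A pre-orbifold datum~$\A$ is an orbifold datum if and only if \eqref{eq:invariance} holds for the moves in~$\Ss_n$.
In particular, these conditions suffice for the construction of the closed TQFT~$\zz_\A$.
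\end{theorem}

\begin{proof}
Only sufficiency needs an argument.
Let a triangulated ball~$K'$ be obtained from~$K$ by a move in~$\Ss_n$ which replaces the ball~$B$ by~$B'$.
Near $\partial B$ the dual stratification of~$B$ is a cylinder over that of~$\partial B$, and likewise for~$B'$.
Removing a slightly shrunken copy of~$B$ from~$K^\A$ therefore leaves a defect bordism $W\colon(\partial B)^\A\to(\partial K)^\A$ with
\[
K^\A=W\circ B^\A\,,\qquad K'^\A=W\circ B'^\A\,.
\]
Functoriality of~$\zz$ and~\eqref{eq:invariance} give $\zz(K^\A)=\zz(K'^\A)$.
By Theorem~\ref{thm:moves}(i), the two sides of any oriented Pachner move are connected by finitely many such steps.
\end{proof}

The proof of the equivalence uses only functoriality, so it applies to defect TQFTs with any symmetric monoidal target.

\begin{example}
Let $n=3$, take the vertices to be $0,1,2,3,4$, and record the sign of each tetrahedron as a superscript.
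Then a pre-orbifold datum is an orbifold datum if and only if $\zz$ is invariant under the duals of the following four moves:
\begin{align*}
U_1^+\colon&& 0123^+ &\;\longleftrightarrow\; 0124^+,\ 0134^-,\ 0234^+,\ 1234^-\,,\\
U_2^+\colon&& 0123^-,\ 0124^+ &\;\longleftrightarrow\; 0134^+,\ 0234^-,\ 1234^+\,,\\
U_3^+\colon&& 0123^+,\ 0124^-,\ 0134^+ &\;\longleftrightarrow\; 0234^+,\ 1234^-\,,\\
U_4^-\colon&& 0123^+,\ 0124^-,\ 0134^+,\ 0234^- &\;\longleftrightarrow\; 1234^-\,.
\end{align*}
Each of them involves both $\A_0^+$ and~$\A_0^-$.
The pentagon identity, which involves $\A_0^+$ alone, is among their consequences.
\end{example}

\subsection{A lower bound from Euler theories}
\label{subsec:euler}

A defect TQFT only sees the order of the vertices within each simplex, while the proof of Proposition~\ref{prop:necessary} uses their global heights.
That proposition therefore does not rule out a shorter list in Theorem~\ref{thm:orbifold}.
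The next result limits how much shorter it could be, even if one allows identities which are not Pachner moves.

\begin{proposition}
\label{prop:euler}
Let $\Bbbk$ have characteristic zero.
For $1\leq i\leq m$ let $K_i,K_i'$ be triangulated $n$-balls with the same oriented boundary.
Suppose that for all $\zz$ and all pre-orbifold data~$\A$, the $m$ identities $\zz(K_i^\A)=\zz(K_i'^\A)$ imply that $\A$ is an orbifold datum.
Then $m\geq n/2$ if $n$ is even, and $m\geq(n+3)/2$ if $n$ is odd.
\end{proposition}

\begin{proof}
For a triangulated ball~$K$ put $\varphi(K)=(f_0,\dots,f_{n-1},s)\in\Z^{n+1}$, where $f_i$ is the number of $i$-dimensional faces and $s$ is the sum of the signs of the $n$-simplices.
Let $e=(e_0,\dots,e_n)\in\Z^{n+1}$.
Take the Euler defect TQFT of \cite[Ex.\,2.14]{CRS} with weights $\psi_{n-i}=2^{e_i}$ for $0\leq i<n$.
Multiply it by $4^{\pm e_n}$ for each 0-stratum of orientation~$\pm$; this is again a defect TQFT, because 0-strata lie in the interior of bordisms.
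It has exactly one label for each local neighbourhood, and hence a pre-orbifold datum~$\A$.

The stratum dual to an interior $i$-face with $i<n$ is an open cell, and it contributes the factor~$\psi_{n-i}^2$.
The strata dual to boundary faces contribute equally for balls $K,K'$ with the same boundary.
Therefore
\[
\zz(K^\A)\big/\zz(K'^\A)=4^{\,e\cdot(\varphi(K)-\varphi(K'))}\,.
\]
As $e$ is arbitrary, the rational span of the $m$ vectors $\varphi(K_i)-\varphi(K_i')$ must contain the change of~$\varphi$ under every oriented Pachner move.

A move $(D\mid C)$ with $k=|C|<|D|$ raises $f_{k-1}$ by one and preserves $f_i$ for $i<k-1$.
Taking $k=1,\dots,\lceil n/2\rceil$ gives $\lceil n/2\rceil$ vectors whose first $n$ coordinates are linearly independent.
If $n$ is odd, a move involves an odd number of $n$-simplices, so it changes~$s$ by an odd amount.
Its mirror image changes~$s$ by the opposite amount and has the same effect on the~$f_i$.
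The span then also contains $(0,\dots,0,1)$, which raises the bound by one.
\end{proof}

\begin{thebibliography}{CMRSS}

\bibitem[BEW]{BEW}
A.~Bauer, J.~Eisert, and C.~Wille,
\textsl{A unified diagrammatic approach to topological fixed point models},
arXiv:2011.12064.

\bibitem[Be]{Be}
R.~Benedetti,
\textsl{Ideal triangulations of 3-manifolds up to decorated transit equivalences},
arXiv:1903.12540.

\bibitem[BP]{BP}
R.~Benedetti and C.~Petronio,
\textsl{Branched standard spines of 3-manifolds},
Lecture Notes in Mathematics \textbf{1653}, Springer, 1997.

\bibitem[CKS]{CKS}
J.\,S.~Carter, L.\,H.~Kauffman, and M.~Saito,
\textsl{Structures and diagrammatics of four dimensional topological lattice field theories},
arXiv:math/9806023.

\bibitem[CM]{CM}
N.~Carqueville and L.~M\"uller,
\textsl{Orbifold completion of 3-categories},
arXiv:2307.06485.

\bibitem[CMRSS]{CMRSS}
N.~Carqueville, V.~Mulevi\v{c}ius, I.~Runkel, G.~Schaumann, and D.~Scherl,
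\textsl{Orbifold graph TQFTs},
arXiv:2101.02482.

\bibitem[Co]{Co}
F.~Costantino,
\textsl{A calculus for branched spines of 3-manifolds},
arXiv:math/0403014.

\bibitem[CR]{CR}
N.~Carqueville and I.~Runkel,
\textsl{Orbifold completion of defect bicategories},
arXiv:1210.6363.

\bibitem[CRS]{CRS}
N.~Carqueville, I.~Runkel, and G.~Schaumann,
\textsl{Orbifolds of $n$-dimensional defect TQFTs},
arXiv:1705.06085.

\bibitem[FFRS]{FFRS}
J.~Fr\"ohlich, J.~Fuchs, I.~Runkel, and C.~Schweigert,
\textsl{Defect lines, dualities, and generalised orbifolds},
arXiv:0909.5013.

\bibitem[GKS]{GKS}
S.~Garoufalidis, R.~Kashaev, and S.~Suzuki,
\textsl{Combinatorial description of closed 3-manifolds via ordered ideal triangulations},
arXiv:2605.29443.

\bibitem[IKN]{IKN}
I.~Izmestiev, S.~Klee, and I.~Novik,
\textsl{Simplicial moves on balanced complexes},
arXiv:1512.04384.

\bibitem[Ko]{Ko}
I.\,G.~Korepanov,
\textsl{Free fermions on a piecewise linear four-manifold. II: Pachner moves},
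arXiv:1701.07489.

\bibitem[Li]{Li}
W.\,B.\,R.~Lickorish,
\textsl{Simplicial moves on complexes and manifolds},
Geom. Topol. Monogr. \textbf{2} (1999), 299--320.

\bibitem[MST]{MST}
K.~Muramatsu, S.~Suzuki, and K.~Taguchi,
\textsl{On Matveev-Piergallini moves for branched spines},
arXiv:2405.18743.

\bibitem[Pa]{Pa}
U.~Pachner,
\textsl{P.L. homeomorphic manifolds are equivalent by elementary shellings},
European J. Combin. \textbf{12} (1991), 129--145.

\bibitem[Po]{Po}
M.~Polyak,
\textsl{Minimal generating sets of Reidemeister moves},
Quantum Topol. \textbf{1} (2010), 399--411.

\end{thebibliography}

\end{document}
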